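\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\SI}{\Sigma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Critical Kac-Ward determinants via a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimasoni showed that the critical Kac-Ward determinants of an isoradial graph in a flat surface of genus $g$ obey a Kramers-Wannier duality, and that for $g\le 1$ they are
explicit multiples of the determinants of discrete Laplacians. We give short proofs of both results by linear algebra. The Kac-Ward determinant is a multiple of $\det(I-W)$ for a unitary
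operator $W$, which duality inverts. It is also given by a polynomial in the conductances whose lowest and highest terms come from the Laplacians of the graph and of its dual.
Their degrees differ by $2g-2$, which accounts both for the identity on the torus and for its breakdown in higher genus.
\end{abstract}

\maketitle

\section{Introduction}

The method of Kac and Ward~\cite{KW} expresses the Ising partition function of a planar graph through a determinant indexed by its oriented edges. For a graph $G$ in a surface $\SI$,
one needs a family of such determinants $\tau^\varphi$, twisted by characters $\varphi\colon\pi_1(\SI)\to S^1$~\cite{Cim10}. These formulas now have short proofs~\cite{Lis,CCK}, and we shall
neither use nor reprove them. Our subject is the behavior of $\tau^\varphi$ at criticality.

Suppose that $\SI$ is tiled by rhombi, and that each edge $e$ of $G$ is a diagonal of one of them, making an angle $\theta_e$ with its sides. The critical weights are then
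$\nu_e=\tan(\theta_e/2)$ for the Ising model~\cite{Bax}, and $c_e=\tan\theta_e$ for the discrete Laplacian $\Delta^\varphi$~\cite{Ken}. We write $V$ and $E$ for the vertex and edge sets of $G$,
set $\chi(G)=|V|-|E|$, and mark with a star the objects attached to the dual graph $G^*$. The two main identities of Cimasoni's paper~\cite{Cim12} read as follows.

\begin{thmintro}
Suppose that every cone angle of $\SI$ is an odd multiple of $2\pi$. Then every character $\varphi$ satisfies
\[
2^{|V^*|}\prod_{e\in E}(1+\cos\theta_{e^*})\,\tau^\varphi(G^*,\nu^*)=2^{|V|}\prod_{e\in E}(1+\cos\theta_e)\,\tau^\varphi(G,\nu).
\]
\end{thmintro}

\begin{thmintro}
Suppose that the cone angles at the vertices of $G$ are odd multiples of $2\pi$, exactly $N$ of them being congruent to $6\pi$ modulo $8\pi$. If $\SI$ has genus $g\le 1$, then every character $\varphi$ satisfies
\[
\tau^\varphi(G,\nu)=C\det\Delta^\varphi(G,c),\qquad C=(-1)^N\,2^{-\chi(G)}\prod_{e\in E}\frac{\cos\theta_e}{1+\cos\theta_e}.
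\]
\end{thmintro}

For the flat torus, the second identity goes back, in the language of dimers, to Boutillier and de~Tili\`ere~\cite{BdT1,BdT2}, who compared spectral curves; explicit combinatorial
constructions are given in~\cite{dT1,dT2}. In~\cite{Cim12}, both theorems rest on an expansion of $\tau^\varphi$ over spanning subgraphs, obtained by a long analysis of permutations. The second one
also requires Forman's formula~\cite{For} and a homological study of the subgraphs that contribute. The duality was later reproved for arbitrary weights by passing to a Kasteleyn operator on an
auxiliary bipartite graph~\cite{CD,Cim15}, and~\cite{Cim15} links that operator to the Laplacian through discrete Dirac operators.

The proof below uses no expansion over subgraphs, no matrix-tree theorem and no dimers. Its first step is a condensed form of a computation from~\cite{Cim12}, which we arrange so as to
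obtain $\det(I-W)$ with $W$ unitary. The first theorem then says that duality replaces $W$ by its inverse. The main new point concerns the second theorem. In any genus, we have
$\tau^\varphi(G,\nu)=C\,D^\varphi(G,c)$ for a polynomial $D^\varphi(G,x)$ in the edge weights, and first order perturbation theory, applied once to $G$ and once to $G^*$, gives
\[
D^\varphi(G,x)=\underbrace{\det\Delta^\varphi(G,x)}_{\text{degree }|V|}+\dots+
\underbrace{(-1)^{g-1}\Big(\prod_{e\in E}x_e\Big)\det\Delta^\varphi(G^*,x^{-1})}_{\text{degree }|V|+2g-2}.
\]
On the torus, there is room for only one term.

The second theorem is accompanied in~\cite{Cim12} by the assertion that proportionality never holds for $g\ge 2$. The argument given there looks for a monomial of $D^\varphi(G,x)$ that is missing
from $\det\Delta^\varphi(G,x)$, and so treats the weights as independent variables. In that sense, the assertion can be read off the formula above, for every graph and every non-trivial $\varphi$
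(Theorem~\ref{thm:Delta}). One may ask for more, namely that the two sides be non-proportional as functions of $\varphi$ alone, the weights being fixed. We prove this for generic weights $x$, and for
the critical weights of every embedding as above whose cone angles in the faces are multiples of $2\pi$ (Proposition~\ref{prop:fixed}). For a fixed embedding with other face angles, we do not
prove this stronger form, and it does not follow from the argument of~\cite{Cim12} either (Remark~\ref{rem:octagon}).

\medskip

Section~\ref{sec:def} contains the definitions and two elementary lemmas. Both theorems are proved in Section~\ref{sec:crit}. Section~\ref{sec:fixed}, on which nothing else depends,
deals with fixed weights in higher genus.

\section{Isoradial graphs and their operators}
\label{sec:def}

In this section, we recall the setting of~\cite{Cim12} and introduce the two operators $R$ and $J$ from which all the others will be built.

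\subsection{Kac-Ward matrices and Laplacians}
\label{sub:def}

Let $G$ be a finite graph in a closed connected oriented surface $\SI$ of genus $g$, all of whose faces are discs. Loops and multiple edges are allowed. Let $\EE$ be the set of oriented edges.
An element $e\in\EE$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e$. We write $e^-$ for the oriented edge that precedes $e$ in the counterclockwise order around $o(e)$, and $e^*$ for the dual edge,
oriented from the right of $e$ to its left. A {\em weight system\/} is a function $x$ on $E$, also viewed as a function on $\EE$ and on the dual edges.

The graph is {\em isoradially embedded\/} if $\SI$ is glued from Euclidean rhombi of side one, with diagonals $e$ and $e^*$ for $e\in E$. If $2\theta_e\in(0,\pi)$ is the angle of the rhombus at the
ends of $e$, then $\theta_{e^*}=\frac{\pi}{2}-\theta_e$, the angle from $e^-$ to $e$ is $\theta_{e^-}+\theta_e$, and the cone angle at a vertex $v$ is $\vartheta_v=2\sum_{o(e)=v}\theta_e$.
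In particular, if all the $\vartheta_v$ with $v\in V$ are odd multiples of $2\pi$, then
\begin{equation}
\label{equ:phase}
\prod_{e\in E}\exp(i\theta_e)=\prod_{v\in V}\exp(i\vartheta_v/4)=(-1)^N\,i^{|V|}.
\end{equation}

A character $\varphi\colon\pi_1(\SI)\to S^1$ will be represented by a cocycle, that is, a multiplicative $S^1$-valued function on homotopy classes of paths with ends in $V\cup V^*$.
Another choice of cocycle conjugates the matrices below by diagonal ones.

\begin{definition}
The {\em Kac-Ward determinant\/} is $\tau^\varphi(G,x)=\det(I-T)$, where for $e,e'\in\EE$,
\[
T_{e,e'}=\begin{cases}
\varphi(e)\,i\exp\left(-\frac i2\beta(e',\bar e)\right)x_e&\text{if $o(e')=t(e)$ and $e'\neq\bar e$,}\\
0&\text{otherwise,}
\end{cases}
\]
and $\beta(e',\bar e)\in(0,\vartheta_{t(e)})$ is the counterclockwise angle from $e'$ to $\bar e$. The {\em discrete Laplacian\/} $\Delta^\varphi(G,x)$ acts on $u\in\C^V$ by
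\[
(\Delta^\varphi u)(v)=\sum_{o(e)=v}x_e\,(du)(e),\qquad (du)(e)=u(o(e))-\varphi(e)\,u(t(e)).
\]
\end{definition}

The Hermitian form of $\Delta^\varphi(G,x)$ is $\sum_{e\in E}x_e|(du)(e)|^2$. On a connected graph with positive weights, $\det\Delta^\varphi$ is therefore zero if $\varphi$ is trivial on all cycles,
and positive otherwise.

\subsection{Rotation and reversal}

Define two unitary operators on $\C^\EE$ by
\[
(Rf)(e)=f(e^-),\qquad (Jf)(e)=\varphi(e)f(\bar e).
\]
The permutation $R$ has one cycle for each vertex $v$, of length the degree $d_v$, so $\det(-R)=(-1)^{|V|}$. The involution $J$ has one $2\times 2$ block for each edge, with eigenvalues $1$ and $-1$.
We let $P=\frac12(I-J)$ be the projection onto its $(-1)$-eigenspace. Weight systems, such as $x$, $\nu$ and $\theta$, act on $\C^\EE$ by multiplication and commute with $J$.

\begin{lemma}
\label{lemma:dual}
The spaces $\C^{\EE}$ and $\C^{\EE^*}$ can be identified, compatibly with the action of weight systems, in such a way that the operators of $G^*$ are $J_*=J$ and $R_*=(RJ)^{-1}$.
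\end{lemma}
\begin{proof}
Let $\omega(e)$ be the value of $\varphi$ on the side of the rhombus of $e$ that runs from $o(e)$ to $o(e^*)$. Identify $h\in\C^{\EE^*}$ with $f(e)=\omega(e)h(e^*)$, and set $e'=\overline{e^-}$.
Comparing paths inside the rhombus of $e$, and inside that of $e^-$, we find
\[
\varphi(e)\,\omega(\bar e)=\omega(e)\,\varphi(e^*)\qquad\text{and}\qquad\varphi(e^-)\,\omega(e')=\omega(e).
\]
The first equality means that $J=J_*$. The second one gives $(RJf)(e)=\omega(e)h((e')^*)$. As $(e')^*$ follows $e^*$ counterclockwise around $o(e^*)$, this means that $RJ=R_*^{-1}$.
\end{proof}

We will also need the following standard fact.

\begin{lemma}
\label{lemma:pert}
Let $Q$ be a unitary matrix, let $\Pi$ be the orthogonal projection onto $K=\ker(I-Q)$, and set $k=\dim K$. For any matrix $B$, as $s\to 0$,
\[
\det\big(I-Q+sB+O(s^2)\big)=s^k\det\big((I-Q)|_{K^\perp}\big)\det\big(\Pi B|_K\big)+O(s^{k+1}).
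\]
\end{lemma}
\begin{proof}
Write the matrix in a basis adapted to $K\oplus K^\perp$ and divide its first $k$ columns by $s$. Up to $O(s)$, the result is block triangular, with diagonal blocks $\Pi B|_K$ and $(I-Q)|_{K^\perp}$.
\end{proof}

\section{The critical determinants}
\label{sec:crit}

From now on, $G$ is isoradially embedded and its vertices have cone angles that are odd multiples of $2\pi$. We first rewrite $\tau^\varphi(G,\nu)$ in terms of $R$ and $J$, and then deduce the two theorems.

\subsection{A unitary form of $\tau^\varphi(G,\nu)$}

Set $U=\exp(-2i\theta P)$ and $W=RU$.

\begin{proposition}
\label{prop:W}
We have $\;2^{\chi(G)}\prod_{e\in E}(1+\cos\theta_e)\,\tau^\varphi(G,\nu)=\det(I-W)$.
\end{proposition}
\begin{proof}
Let $S=\exp(-i\theta/2)\,R\,\exp(-i\theta/2)$, so that $(Sf)(e)=\exp(-\frac i2\beta(e^-,e))f(e^-)$. By definition, $T=\nu JA$, where $A$ acts on the edges with origin $v$ as
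$i(S+S^2+\dots+S^{d_v-1})$. On these edges, $S$ is a weighted cyclic shift with $S^{d_v}=\exp(-i\vartheta_v/2)=-1$. Hence
\[
\det(I-S)=2^{|V|}\qquad\text{and}\qquad(I-S)A=i(I+S).
\]
Since $\tau^\varphi(G,\nu)=\det(I-A\nu J)$, multiplication by $I-S$ gives
\[
2^{|V|}\tau^\varphi(G,\nu)=\det\big((I-i\nu J)-S(I+i\nu J)\big)=\det\big(I-S\exp(i\theta J)\big)\det(I-i\nu J),
\]
where we used $I\pm i\nu J=\exp(\pm i\theta J/2)/\cos(\theta/2)$. It remains to note that $S\exp(i\theta J)=\exp(-i\theta/2)\,W\exp(i\theta/2)$, and that each edge contributes
$1+\nu_e^2=2/(1+\cos\theta_e)$ to $\det(I-i\nu J)$.
\end{proof}

\begin{remark}
This proposition is equivalent to~\cite[Lemma~4.2]{Cim12}, and the idea of multiplying by $I-S$ is taken from there. The operator $W$ is a network model of Chalker-Coddington type;
links between such models and the Ising model are familiar in physics, see for example~\cite{MC}.
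\end{remark}

\subsection{Duality as inversion}

\begin{theorem}
\label{thm:duality}
If the cone angles at the vertices of $G^*$ are odd multiples of $2\pi$ as well, then $2^{|V|}\prod_{e\in E}(1+\cos\theta_e)\,\tau^\varphi(G,\nu)$ is unchanged when $G$ is replaced by $G^*$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:W}, we must show that $\det(I-W_*)=\det(I-W)$. Lemma~\ref{lemma:dual} gives $U_*=\exp(-i\pi P)\exp(2i\theta P)=U^{-1}J$. Thus $W_*=JR^{-1}U^{-1}J$ is conjugate to $W^{-1}$, and
\[
\det(I-W_*)=\det(I-W^{-1})=\det(I-W)/\det(-W).
\]
Finally, $\det(-W)=(-1)^{|V|}\prod_{e\in E}\exp(-2i\theta_e)=1$ by~\eqref{equ:phase}.
\end{proof}

\subsection{The two Laplacians}

For an arbitrary weight system $x$, set
\[
M(x)=I-R+i(I+R)xP\qquad\text{and}\qquad D^\varphi(G,x)=i^{-|V|}\det M(x).
\]
No angle enters this polynomial, and the next statement needs no assumption on cone angles.

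\begin{proposition}
\label{prop:degree}
Every monomial of $D^\varphi(G,x)$ has degree at least $|V|$ and at most $|V|+2g-2$. The homogeneous components of these two degrees are, respectively,
\[
\det\Delta^\varphi(G,x)\qquad\text{and}\qquad(-1)^{g-1}\Big(\prod_{e\in E}x_e\Big)\det\Delta^\varphi(G^*,x^{-1}).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lemma:pert} to $M(sx)$, with $Q=R$. The space $K$ consists of the functions $u\circ o$ with $u\in\C^V$, and $\Pi$ takes the average around each vertex. Since $\Pi R=\Pi$ and $2P(u\circ o)=du$,
the function $\Pi(I+R)xP(u\circ o)$ takes the value $(\Delta^\varphi u)(v)/d_v$ around $v$. On the other hand, $\det((I-R)|_{K^\perp})=\prod_v d_v$, because the product of $1-\zeta$ over the $d$-th roots of
unity $\zeta\ne1$ is $d$. The factors $d_v$ cancel, leaving
\begin{equation}
\label{equ:low}
D^\varphi(G,sx)=s^{|V|}\det\Delta^\varphi(G,x)+O(s^{|V|+1}).
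\end{equation}

Next, Lemma~\ref{lemma:dual} gives $-RJ\,M_*(x^{-1})=I-RJ-i(I+RJ)x^{-1}P$. This operator agrees with $M(x)$ on the eigenspace $J=1$, and with $M(x)(ix)^{-1}$ on the eigenspace $J=-1$.
Taking determinants, and using $\det(-RJ)=(-1)^{|V^*|}$ and $|V|-|E|+|V^*|=2-2g$, we get
\[
D^\varphi(G,x)=(-1)^{g-1}\Big(\prod_{e\in E}x_e\Big)D^\varphi(G^*,x^{-1}).
\]
So~\eqref{equ:low}, applied to $G^*$, bounds the degree by $|E|-|V^*|=|V|+2g-2$ and identifies the component of that degree.
\end{proof}

\begin{theorem}
\label{thm:Delta}
In any genus, $\tau^\varphi(G,\nu)=C\,D^\varphi(G,c)$, with $C$ as in the introduction.
\begin{enumerate}
\item[(i)] If $g\le1$, then $D^\varphi(G,x)=\det\Delta^\varphi(G,x)$. Hence $\tau^\varphi(G,\nu)=C\det\Delta^\varphi(G,c)$.
\item[(ii)] If $g\ge2$, there is no non-trivial character $\varphi$ for which the polynomials $D^\varphi(G,x)$ and $\det\Delta^\varphi(G,x)$ are proportional.
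\end{enumerate}
\end{theorem}
\begin{proof}
From $\exp(-2i\theta_e)(1+ic_e)=1-ic_e$, we obtain $U(I+icP)=I-icP$, that is, $(I-W)(I+icP)=M(c)$. By~\eqref{equ:phase},
\[
\det(I+icP)=\prod_{e\in E}\frac{\exp(i\theta_e)}{\cos\theta_e}=(-1)^N\,i^{|V|}\prod_{e\in E}\frac1{\cos\theta_e},
\]
so the first claim follows from Proposition~\ref{prop:W}.

Now use Proposition~\ref{prop:degree}. If $g\le1$, then $D^\varphi(G,x)$ has no monomial of degree other than $|V|$, which proves (i). If $g\ge2$ and $\varphi$ is non-trivial, then the two extreme components have different
degrees, and both are non-zero by Subsection~\ref{sub:def}. As $\det\Delta^\varphi(G,x)$ is homogeneous, this proves (ii).
\end{proof}

\begin{remark}
The subgraph expansion of~\cite[Proposition~4.1]{Cim12} was not needed, but it is easily recovered. Given $F\subset E$, let $J_F$ act as $J$ on the edges of $F$ and as the identity on the others. In an eigenbasis
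of the blocks of $J$, each $x_e$ occurs in a single column of $M(x)$. By multilinearity, the coefficient of $\prod_{e\in F}(ix_e)$ in $\det M(x)$ is $\det(I-RJ_F)$. The cycles of the weighted permutation $RJ_F$ follow the
boundary components $\gamma$ of a tubular neighborhood of $V\cup F$, so this coefficient is $\prod_\gamma(1-\varphi(\gamma))$.
\end{remark}

\section{Fixed weights in higher genus}
\label{sec:fixed}

We close with a complement to Theorem~\ref{thm:Delta}(ii), in which only $\varphi$ varies. Two functions are called proportional if they differ by a non-zero constant factor.

\begin{proposition}
\label{prop:fixed}
Assume that $g\ge2$.
\begin{enumerate}
\item[(i)] For all $x$ outside an algebraic hypersurface, $D^\varphi(G,x)$ and $\det\Delta^\varphi(G,x)$ are not proportional as functions of $\varphi$.
\item[(ii)] If the cone angles at the vertices of $G^*$ are multiples of $2\pi$, then $\tau^\varphi(G,\nu)$ and $\det\Delta^\varphi(G,c)$ are not proportional as functions of $\varphi$.
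\end{enumerate}
\end{proposition}
\begin{proof}
Let $F\subset G$ consist of a spanning tree and one more edge, and let $\gamma$ be its cycle. The matrix of $d$ on $F$ is square, and pruning leaves shows that its determinant has modulus $|1-\varphi(\gamma)|$. Therefore
\begin{equation}
\label{equ:F}
\det\Delta^\varphi(F,x)=|1-\varphi(\gamma)|^2\prod_{e\in F}x_e.
\end{equation}

(i) Choose $F$ with $\gamma$ non-separating. Then $\SI\setminus F$ is connected, has genus $g-1\ge1$, and retracts by deformation onto the spanning subgraph $F'\subset G^*$ dual to the edges not in $F$. Pick a character $\varphi$ that is
trivial on $F$ but not on $F'$, and a character $\varphi'$ with $\varphi'(\gamma)\neq1$. It suffices to show that the polynomial $D^\varphi\det\Delta^{\varphi'}-D^{\varphi'}\det\Delta^\varphi$ is non-zero. Its component of
degree $2|V|+2g-2$ is $\pm\prod_ex_e$ times
\[
\det\Delta^\varphi(G^*,x^{-1})\det\Delta^{\varphi'}(G,x)-\det\Delta^{\varphi'}(G^*,x^{-1})\det\Delta^\varphi(G,x).
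\]
Put $x=s$ on $F$ and $x=1$ elsewhere, divide by $s^{|V|}$ and let $s\to\infty$. By~\eqref{equ:F}, the limit is $\det\Delta^\varphi(F',1)\,|1-\varphi'(\gamma)|^2>0$.

(ii) Suppose that the two functions are proportional. As each $\vartheta_v$ is a multiple of $2\pi$, there is a function $\psi\colon\EE\to S^1$ with $\psi(e)=\exp(-2i\theta_{e^-})\psi(e^-)$. Set $\kappa(e)=-\psi(e)/\psi(\bar e)$.
If $e'=(\bar e)^-$ is the edge following $e$ along the face on its left, then
\[
\kappa(e)=\exp(-i(\pi-2\theta_{e'}))\,\psi(e)/\psi(e').
\]
The angles $\pi-2\theta_{e'}$ add up to the cone angle of that face, so $\kappa$ has product $1$ around it, and defines a character. For $\varphi=\kappa$, we have $J\psi=-\psi$ and thus $W\psi=\psi$.
By Proposition~\ref{prop:W}, $\tau^\kappa(G,\nu)$ vanishes. Hence so does $\det\Delta^\kappa(G,c)$, and the character $\kappa$ is trivial. Multiplying $\psi$ by a constant around each vertex, we may assume that $\kappa(e)=1$ for all $e$.

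Given a real $1$-cocycle $a$ on $G\subset\SI$, let $W_s$ be the operator $W$ for $\varphi_s=\exp(isa)$. The space $K=\ker(I-W_0)$ contains the constant function $\one$ and the antisymmetric function $\psi$.
From $U=\exp(-i\theta)(\cos\theta+i\sin\theta\,J)$, we get
\[
\frac{d}{ds}\Big|_{s=0}W_s\one=-R\big(\exp(-i\theta)\sin\theta\cdot a\big).
\]
This vector is orthogonal to $\one$, since $a(\bar e)=-a(e)$. Making it orthogonal to $\psi$ imposes two real linear conditions on $a$. As $2g>2$, they can be met by some $a$ with non-zero class in $H^1(\SI;\R)$.
Now either $\dim K\ge3$, or the vector above is orthogonal to $K$. In both cases, Lemma~\ref{lemma:pert} gives $\det(I-W_s)=O(s^3)$, and so $\tau^{\varphi_s}(G,\nu)=O(s^3)$.

However, we can choose $F$ with $a(\gamma)\neq0$. Since $\Delta^{\varphi_s}(G,c)\ge\Delta^{\varphi_s}(F,c)\ge0$ as Hermitian forms, \eqref{equ:F} bounds $\det\Delta^{\varphi_s}(G,c)$ from below by a positive multiple of $s^2$
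for small $s$. This is a contradiction.
\end{proof}

\begin{remark}
\label{rem:octagon}
Two gluings of the regular octagon help to compare these results with the end of the proof of~\cite[Theorem~4.6]{Cim12}. Both give a graph with one vertex, of angle $6\pi$, and four loops.
If opposite sides are identified, then any two loops cross once. The subgraph with $|V|+1$ edges sought in~\cite{Cim12} then does not exist, whereas the top component in Proposition~\ref{prop:degree} is always available.
If the sides are glued according to a product of two commutators, then the dual loops are homologous to the primal ones, up to order and sign. At the critical weights, the top component is then a non-zero constant multiple of
$\det\Delta^\varphi(G,c)$. So the mere presence of additional terms does not rule out proportionality at fixed weights, which is why Proposition~\ref{prop:fixed} needs its own proof.
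\end{remark}

\end{document}
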